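\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{openproblem}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\So}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\dd}{\mathrm d}
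\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extrema of fractional Wiener--Weierstrass bridges\\ and of typical Weierstrass-type functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the points at which fractional Wiener--Weierstrass bridges attain their extrema and find a sharp transition between the two roughness regimes. If the Weierstrass mechanism dominates, then almost surely every local extremum is attained at a rational point, and the location of the global maximum has a purely atomic law that charges every rational. If the fractional Brownian bridge dominates, this law is absolutely continuous and every local extremum is attained at a normal number. The first statement is a case of a general theorem on discounted optimization. For an open, dense, and prevalent set of generators in any H\"older, smooth, or analytic class above the critical exponent, the local maximum points of a Weierstrass-type function are exactly the iterated preimages of finitely many periodic orbits. The same method proves a conjecture of Bam\'on, Kiwi, Rivera-Letelier, and Urz\'ua: the upper boundary of a generic solenoidal attractor of the cylinder consists of finitely many arcs of unstable manifolds of periodic orbits.
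\end{abstract}

\noindent\textit{Keywords:} Fractional Wiener--Weierstrass bridge; Weierstrass-type function; location of the maximum; discounted ergodic optimization; prevalence; solenoidal attractor.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:} 60G15, 60G17, 60G22, 28A80, 37E10, 37C70.

\section{Introduction}\label{sec:intro}

Probability and fractal geometry give very different answers to the question of where a rough function attains its extrema. For stochastic processes, the answer is usually a density. The location of the maximum of Brownian motion follows the arcsine law, and that of any continuous stationary process has a density in the interior of the time interval \cite{SamorodnitskyShen}.

For deterministic fractal functions, the known answers are arithmetic. The Takagi function attains its maximum on a Cantor set defined by digit restrictions \cite{Kahane}, and the maximizers of Takagi--Landsberg functions are governed by roots of Littlewood polynomials \cite{HanSchied}. These results rest on explicit computations with the tent map. They do not tell us what to expect from a general Weierstrass-type function
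\begin{equation}\label{eq:f}
f_\phi(t):=\sum_{n=0}^\infty\alpha^n\phi(b^nt),
\end{equation}
where $\alpha\in(0,1)$, $b\in\{2,3,\dots\}$, and the generator $\phi$ is continuous and $1$-periodic. The dimension of the graph of such a function, by contrast, is now well understood \cite{RenShen,LPTX}.

The fractional Wiener--Weierstrass bridge $Y$ of Schied and Zhang \cite{SZ24} belongs to both worlds. It is the Gaussian process obtained from \eqref{eq:f} when $\phi$ is a fractional Brownian bridge with Hurst parameter $H$. Its behavior depends on the position of $H$ relative to
\[
K:=\min\{1,-\log_b\alpha\}.
\]
The variation, the moduli of continuity, and the graph dimension of $Y$ were determined in \cite{SZ24,SZ26a,SZ26b}. Concerning the location $t^*$ of the maximum, \cite[Theorem~2.7]{SZ26a} states that its law is atomless for $H\le K$ and has an atom at $0$ for $H>K$. This leaves our first problem.

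\begin{openproblem}\label{op:law}
Decide whether the law of $t^*$ is atomic, singular continuous, or absolutely continuous, and describe the set of all local maximum points of $Y$.
\end{openproblem}

We solve this problem for all $H\ne K$. Theorem~\ref{thm:rational} shows that, for $H>K$, the law of $t^*$ is purely atomic and \emph{every} local maximum point is rational. Theorem~\ref{thm:density} shows that, for $H<K$, the law of $t^*$ has a density and every local maximum point is a normal number. The critical case $H=K$ is not settled here.

The second problem is a conjecture from \cite{SZ26a}. It was stated there together with the dimension conjecture that was later proved in \cite{SZ26b}.

\begin{openproblem}\label{op:modulus}
For $H>K$, prove that $Z_s:=\limsup_{t\in[0,1],\,t\to s}|Y(t)-Y(s)|/|t-s|^K$ is strictly positive and non-constant for every $s\in[0,1]$.
\end{openproblem}

Corollary~\ref{cor:modulus} confirms this, with a lower bound that is uniform in $s$.

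The rationality of the maximum points turns out to have little to do with fractional Brownian motion. Maximizing \eqref{eq:f} means maximizing a discounted sum along the orbits of $t\mapsto bt \bmod 1$. For undiscounted time averages, Hunt and Ott \cite{HuntOtt} conjectured that the optimal orbit is typically periodic. Contreras \cite{Contreras} proved this for generic Lipschitz functions over expanding maps. Measure-theoretic versions are due to Gao, Shen, and Zhang \cite{GSZ} for analytic expanding circle maps and to Hao, Koval, and Li \cite{HKL} for subshifts of finite type. These theorems concern invariant measures. They do not apply to \eqref{eq:f}, which is not an integral against an invariant measure.

\begin{openproblem}\label{op:typical}
Decide whether, for $\alpha b>1$ and a typical generator $\phi$, the maxima of $f_\phi$ are attained on eventually periodic orbits.
\end{openproblem}

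Theorem~\ref{thm:general} and Corollary~\ref{cor:prevalent} give a positive answer for all local maxima at once. It holds in the topological and in the measure-theoretic sense, and in every regularity class above the H\"older exponent $K$.

If the discount is applied to the past of an orbit instead of its future, one obtains the upper boundary of the attractor of the skew product $(t,y)\mapsto(bt,\lambda y+\phi(t))$. These solenoidal attractors were studied by Tsujii \cite{Tsujii} and by Bam\'on, Kiwi, Rivera-Letelier, and Urz\'ua \cite{BKRU}. Lopes and Oliveira \cite{LopesOliveira} record the following conjecture of the latter authors and prove it under a twist condition and an additional combinatorial hypothesis.

\begin{openproblem}\label{op:boundary}
For fixed $\lambda\in(0,1)$ and $C^1$-generic $\phi$, prove that the upper boundary of the attractor consists of finitely many pieces of unstable manifolds of periodic orbits.
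\end{openproblem}

Theorem~\ref{thm:boundary} proves this conjecture, in the $C^r$ topology for every $1\le r\le\infty$.

Our arguments combine the following ideas.
\begin{itemize}
\item Magnifying $f_\phi$ at a local maximum produces limit functions that are indexed by sequences of digits and have a global maximum. These functions also underlie the dimension theory in \cite{RenShen} and the digit representation in \cite{SZ24,SZ26b}. We show that the rationality of the maximum points follows once each limit function has at most one maximizer.

\item For a fixed digit sequence, $k+1$ maximizers coincide in height only on an event of codimension $k$. A first-moment count over all sequences therefore bounds the number of maximizers. This count is related to the transversality argument of Tsujii \cite{Tsujii} and to its adaptation in \cite{GSZ}.

\item The bound on the number of maximizers forces the relevant digit sequences to form a set of zero entropy. The same count can then be repeated on this much smaller set with $k=1$, and it gives uniqueness. Subexponential complexity plays a similar role for piecewise contractions in \cite{NPR}.

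\item For $H<K$, we translate the underlying bridge simultaneously near the first few points of the orbit of $t^*$. This moves $t^*$ by a prescribed amount and preserves the law of $Y$. The density is then obtained by a smoothing argument in the spirit of \cite{DebusscheRomito}.
\end{itemize}

Section~\ref{sec:main} contains the statements and Section~\ref{sec:proofs} their proofs. Some facts on Gaussian processes are collected in the Appendix.

\section{Main results}\label{sec:main}

We identify $1$-periodic functions with functions on $\T=\R/\Z$ and write $\|y\|$ for the distance from $y$ to $\Z$. For $\gamma\in(0,1)$, let $C^\gamma$ be the space of $\gamma$-H\"older functions on $\T$, and let $[\phi]_\gamma$ be the H\"older seminorm. A point $t\in\T$ is \emph{periodic} if $b^nt=t$ for some $n\ge1$. Periodic points and their iterated preimages are rational.

Let $W_H$ be a fractional Brownian motion with Hurst parameter $H\in(0,1)$ on a complete probability space. As in \cite{SZ26b}, we fix a function $\kappa:[0,1]\to[0,1]$ with $\kappa(0)=0$ and $\kappa(1)=1$ that is H\"older continuous of some order $\tau\in(H,1]$. We let $B$ be the $1$-periodic process with
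\[
B(t)=W_H(t)-\kappa(t)W_H(1),\qquad 0\le t\le1.
\]
The \emph{fractional Wiener--Weierstrass bridge} is $Y:=f_B$. Since $Y$ and $-Y$ have the same law, we state our results for maxima only.

\begin{definition}\label{def:periodic}
The function $f_\phi$ has \emph{eventually periodic maxima} if there are a finite set $\Lambda\subset\T$ of periodic points and a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] A point $t\in\T$ is a local maximum point of $f_\phi$ if and only if $b^nt\in\Lambda$ for some $n\ge0$.
\item[(ii)] At every such point, $\displaystyle\limsup_{s\to0}\frac{f_\phi(t+s)-f_\phi(t)}{|s|^K}\le-c$.
\end{enumerate}
\end{definition}

Thus all local maximum points are rational, their $b$-adic expansions end in one of finitely many repeating blocks, and the graph has a cusp at each of them. The next two theorems answer Open Problem~\ref{op:law} for $H\neq K$.

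\begin{theorem}[Rational maxima]\label{thm:rational}
Assume $H>K$. Then $\Pp$-a.s.\ $Y$ has eventually periodic maxima and attains its global maximum at a unique point $t^*\in\T$. The law of $t^*$ is purely atomic, and $\Pp(t^*=t)>0$ if and only if $t$ is rational.
\end{theorem}

\begin{theorem}[Diffuse maxima]\label{thm:density}
Assume $H<K$. For every Lebesgue null set $N\subset\T$, $\Pp$-a.s.\ no local maximum point of $Y$ belongs to $N$. In particular, $\Pp$-a.s.\ all local maximum points are normal in every base. The global maximum is $\Pp$-a.s.\ attained at a unique point $t^*$, whose law is absolutely continuous.
\end{theorem}

The proof of Theorem~\ref{thm:rational} also resolves Open Problem~\ref{op:modulus}.

\begin{corollary}\label{cor:modulus}
If $H>K$, then $\inf_{s\in[0,1]}Z_s>0$ $\Pp$-a.s., and no $Z_s$ is almost surely constant.
\end{corollary}

We next turn to general generators. Let $\cP$ be the space of real trigonometric polynomials that vanish at $0$.

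\begin{definition}\label{def:generator}
A \emph{nondegenerate Gaussian generator} of order $\gamma\in(0,1)$ is a random function $\phi=\phi_0+G$, where $\phi_0\in C^\gamma$ is deterministic and $G$ is a centered Gaussian process with paths in $C^\gamma$ whose Cameron--Martin space contains $\cP$.
\end{definition}

By Lemma~\ref{lem:CM}, the bridge $B$ is such a generator of every order $\gamma<H$. The definition does not require any roughness. For example, it covers real-analytic Gaussian Fourier series.

\begin{theorem}[Typical Weierstrass-type functions]\label{thm:general}
Let $K<\gamma<1$, and let $\phi$ be a nondegenerate Gaussian generator of order $\gamma$. Then $f_\phi$ has eventually periodic maxima $\Pp$-a.s.
\end{theorem}

Some genericity is necessary, because the generator $\phi=g-\alpha g(b\,\cdot)$ gives $f_\phi=g$. Theorem~\ref{thm:density} shows that the threshold $K$ for $\gamma$ cannot be lowered.

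Following \cite{HSY}, a Borel subset of a Fr\'echet space is \emph{prevalent} if some compactly supported probability measure gives full mass to all its translates. We call a Fr\'echet space of functions on $\T$ \emph{admissible} if it contains all trigonometric polynomials. Examples are $C^r(\T)$ for $0<r\le\infty$ and the space of real functions with a bounded holomorphic extension to a given strip. The following corollary answers Open Problem~\ref{op:typical}.

\begin{corollary}\label{cor:prevalent}
Let $\cX$ be an admissible space that embeds continuously into $C^\gamma$ for some $\gamma\in(K,1)$. Then $f_\phi$ has eventually periodic maxima for all $\phi$ in an open, dense, and prevalent subset of $\cX$.
\end{corollary}

Our last result concerns Open Problem~\ref{op:boundary}. For $\lambda\in(0,1)$, let
\[
\Phi(t,y):=(bt,\lambda y+\phi(t)),\qquad (t,y)\in\T\times\R .
\]
The attractor of $\Phi$ is $\bigcap_{n\ge0}\Phi^n(\T\times[-L,L])$ for large $L$. Its upper boundary is the graph of
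\begin{equation}\label{eq:w}
w_\phi(t):=\max\Big\{\sum_{m=1}^\infty\lambda^{m-1}\phi(x_{-m}):\ x_0=t,\ bx_{-m}=x_{1-m}\text{ in $\T$ for all }m\ge1\Big\}.
\end{equation}

\begin{theorem}[Boundary of solenoidal attractors]\label{thm:boundary}
Let $b\ge2$ and $\lambda\in(0,1)$, and let $\cX$ be an admissible space that embeds continuously into $C^1(\T)$. For all $\phi$ in an open, dense, and prevalent subset of $\cX$, the graph of $w_\phi$ is a union of finitely many arcs, each contained in the unstable manifold of a periodic point of $\Phi$.
\end{theorem}

Replacing $\phi$ by $-\phi$ gives the same statement for the lower boundary.

\section{Proofs}\label{sec:proofs}

Throughout, $C$ denotes a finite constant whose value may change from line to line. Except in Section~\ref{sec:density}, we work with two-sided orbits. These form the solenoid
\[
\So:=\{x\in\T^{\Z}:x_{n+1}=bx_n\text{ for all }n\in\Z\}.
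\]
It is compact and carries the homeomorphism $(\sigma x)_n=x_{n+1}$ and the flow $x+s:=(x_n+b^ns)_{n\in\Z}$, $s\in\R$.

Let $\cU=\{0,\dots,b-1\}^\N$. For $u\in\cU$, put
\[
r_m(u):=\sum_{i=1}^mu_ib^{i-1},\qquad \iota(u):=\sum_{i=1}^\infty u_ib^{-i}.
\]
For $t\in\R$, define $x(u,t)\in\So$ by $x(u,t)_{-m}=(t+r_m(u))b^{-m}$, $m\ge0$. Then $x(u,t)+s=x(u,t+s)$, and $u\mapsto x(u,t)$ is a bijection from $\cU$ onto $\{x\in\So:x_0=t\bmod1\}$.

For $\omega\in\{0,\dots,b-1\}^\Z$, write $\omega^+=(\omega_1,\omega_2,\dots)$ and $\omega^-=(\omega_0,\omega_{-1},\dots)$. The map
\[
\pi(\omega):=x(\omega^-,\iota(\omega^+))
\]
is continuous and onto, and it intertwines the left shift with $\sigma$. Hence $\pi^{-1}(\Gamma)$ is a subshift, that is, a closed shift-invariant set, whenever $\Gamma=\sigma\Gamma$ is a compact subset of $\So$.

\subsection{Uniqueness of maximizers along subshifts}\label{sec:unique}

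This subsection contains the argument that is common to Theorems~\ref{thm:general} and~\ref{thm:boundary}. Let $Q=\R$ and $J=\iota$, or let $Q=\cU$ and $J$ be the identity. In both cases, $J:\cU\to Q$ is at most two-to-one. For $\phi\in C^\gamma$, let $F_\phi:\cU\times Q\to\R$ be a continuous function that is linear in $\phi$, with $F_\phi(p,v)$ given by a convergent series of linear combinations of values of $\phi$.

We call $(p,v_0,\dots,v_k)\in\cU\times Q^{k+1}$ \emph{regular} if the functionals
\[
g\longmapsto F_g(p,v_j)-F_g(p,v_0),\qquad 1\le j\le k,
\]
are linearly independent on $\cP$. We assume the following.
\begin{enumerate}
\item[(A)] There is $\theta>0$ such that, for each compact $I\subset Q$, we have $|F_\phi(p,v)-F_\phi(p',v)|\le C_I[\phi]_\gamma b^{-\theta n}$ whenever $v\in I$ and the first $n$ digits of $p$ and $p'$ agree.
\item[(B)] The triple $(p,v_0,v_1)$ is regular for all $p\in\cU$ and $v_0\ne v_1$.
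\item[(C)] There is a countable set $\cU_0\subset\cU$ such that $(p,v_0,\dots,v_k)$ is regular for all $p\notin\cU_0$, all $k$, and all distinct $v_0,\dots,v_k$.
\end{enumerate}
In the next two statements, $\phi$ is a nondegenerate Gaussian generator of order $\gamma$, and ``maximizer'' means global maximizer on $Q$.

\begin{lemma}\label{lem:ties}
Let $k\ge1$ and $\delta<k\theta$. Let $E\subset\cU$ be a deterministic set that meets at most $Cb^{\delta n}$ cylinders of length $n$, for every $n$. Then $\Pp$-a.s.\ there is no regular tuple $(p,v_0,\dots,v_k)$ such that $p\in E$ and all $v_j$ are maximizers of $F_\phi(p,\cdot)$.
\end{lemma}

\begin{proof}
Fix a regular tuple $(p,v_0,\dots,v_k)$, and choose $g_1,\dots,g_k\in\cP$ with $F_{g_i}(p,v_j)-F_{g_i}(p,v_0)=\1_{\{i=j\}}$ for $1\le i,j\le k$. By continuity, there are compact neighborhoods $U$ of $p$ and $I_j$ of $v_j$ such that
\begin{equation}\label{eq:box}
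|F_{g_i}(p',v)-F_{g_i}(p,v_j)|\le\frac1{8k}\qquad\text{for }p'\in U,\ v\in I_j,\ 0\le j\le k,\ 1\le i\le k.
\end{equation}
By the Lindel\"of property, countably many such boxes $U\times I_0\times\dots\times I_k$ cover all regular tuples. For $\psi\in C^\gamma$ and $p'\in U$, define $M(\psi,p')\in\R^k$ by
\[
M_j(\psi,p'):=\max_{I_j}F_\psi(p',\cdot)-\max_{I_0}F_\psi(p',\cdot).
\]
If each $I_j$ contains a maximizer of $F_\phi(p',\cdot)$, then $M(\phi,p')=0$. So it suffices to show that $\Pp$-a.s.\ $M(\phi,\cdot)$ has no zero in $E\cap U$.

By \eqref{eq:box}, for all $\psi\in C^\gamma$ and $c\in\R^k$,
\[
\Big|M\Big(\psi+\sum_ic_ig_i,p'\Big)-M(\psi,p')-c\Big|_\infty\le\frac14|c|_\infty .
\]
It follows that the set of $c$ with $|M(\psi+\sum_ic_ig_i,p')|_\infty\le\eps$ has diameter at most $3\eps$. The functions $g_i$ are linearly independent elements of the Cameron--Martin space. Thus $\phi=\psi+\sum_i\xi_ig_i$, where $\xi$ is a Gaussian vector with a bounded density and is independent of $\psi$. Conditioning on $\psi$ gives
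\begin{equation}\label{eq:codim}
\Pp\big(|M(\phi,p')|_\infty\le\eps\big)\le C\eps^k\qquad\text{for all }p'\in U,\ \eps>0.
\end{equation}

Choose one point of $E\cap U$ in each cylinder of length $n$ that meets this set. Suppose that $[\phi]_\gamma\le L$ and that $M(\phi,\cdot)$ has a zero in $E\cap U$. By (A), one of the chosen points $p'$ satisfies $|M(\phi,p')|_\infty\le CLb^{-\theta n}$. By \eqref{eq:codim}, this has probability at most $CL^kb^{(\delta-k\theta)n}$. We conclude by letting $n\to\infty$ and then $L\to\infty$.
\end{proof}

The next proposition applies Lemma~\ref{lem:ties} twice. Note that the subshift in its statement may depend on $\phi$.

\begin{proposition}\label{prop:unique}
The following holds $\Pp$-a.s. Let $\Sigma$ be any subshift such that $J(\omega^+)$ is a maximizer of $F_\phi(\omega^-,\cdot)$ for every $\omega\in\Sigma$. Then $F_\phi(\omega^-,\cdot)$ has no other maximizer, for every $\omega\in\Sigma$. The same is true with the roles of $\omega^+$ and $\omega^-$ exchanged.
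\end{proposition}

\begin{proof}
Fix an integer $k>1/\theta$. By (C) and Lemma~\ref{lem:ties} with $E=\cU$, we have $\Pp$-a.s.\ that
\begin{equation}\label{eq:first}
F_\phi(p,\cdot)\text{ has at most $k$ maximizers for every }p\notin\cU_0.
\end{equation}
Call a set $\mathcal W$ of words of a common length $m$ \emph{thin} if $\#\mathcal W\le b^{\theta m/2}$, and let $E_{\mathcal W}\subset\cU$ be the set of infinite concatenations of words from $\mathcal W$. For thin $\mathcal W$, this set meets at most $Cb^{\theta n/2}$ cylinders of length $n$. There are countably many thin sets. By (B) and Lemma~\ref{lem:ties} with $k=1$, we therefore have $\Pp$-a.s.\ that
\begin{equation}\label{eq:second}
F_\phi(p,\cdot)\text{ has at most one maximizer for every thin $\mathcal W$ and every }p\in E_{\mathcal W}.
\end{equation}

Fix $\phi$ satisfying \eqref{eq:first} and \eqref{eq:second}, and let $\Sigma$ be as in the statement. Suppose that $\Sigma$ carries an ergodic measure $\mu$ of entropy $h>0$. By the Shannon--McMillan--Breiman theorem, the law of $\omega^-$ under $\mu$ has no atoms, so $\omega^-\notin\cU_0$ $\mu$-a.s. Given such an $\omega^-$, \eqref{eq:first} leaves at most $2k$ possible values for $\omega^+$. The conditional entropy of $(\omega_1,\dots,\omega_n)$ given $\omega^-$ is therefore at most $\log(2k)$. But this conditional entropy equals $nh$, which is a contradiction for large $n$.

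By the variational principle \cite{Walters}, $\Sigma$ has zero topological entropy. Hence, for large $m$, the set $\mathcal W$ of words $(\omega_0,\omega_{-1},\dots,\omega_{1-m})$ with $\omega\in\Sigma$ is thin. Shift invariance gives $\omega^-\in E_{\mathcal W}$ for all $\omega\in\Sigma$, and \eqref{eq:second} yields the assertion. The last statement follows by reflecting $\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:prevalent}}\label{sec:general}

In this subsection, $K<\gamma<1$, so that $\alpha=b^{-K}$. For $\phi\in C^\gamma$, $x\in\So$, and $s\in\R$, define
\[
D_\phi(x,s):=\sum_{n\in\Z}\alpha^n\big(\phi(x_n+b^ns)-\phi(x_n)\big).
\]
The $n$-th term is bounded by $[\phi]_\gamma\alpha^n\min\{1,|b^ns|^\gamma\}$. Thus $D$ is jointly continuous in $(\phi,x,s)$. It satisfies
\begin{equation}\label{eq:cocycle}
D_\phi(x,s+s')=D_\phi(x,s)+D_\phi(x+s,s'),\qquad D_\phi(\sigma x,bs)=\alpha^{-1}D_\phi(x,s).
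\end{equation}
If $x_0=t$, then $\alpha^{-N}(f_\phi(t+b^{-N}s)-f_\phi(t))$ is the sum of the terms with $n\ge-N$ in the series for $D_\phi(\sigma^Nx,s)$. Therefore
\begin{equation}\label{eq:blowup}
\Big|\frac{f_\phi(t+b^{-N}s)-f_\phi(t)}{\alpha^N}-D_\phi(\sigma^Nx,s)\Big|\le C[\phi]_\gamma|s|^\gamma b^{-(\gamma-K)N}.
\end{equation}
We put
\[
\Gamma_\phi:=\{x\in\So:D_\phi(x,s)\le0\text{ for all }s\in\R\}.
\]
This set is compact, and $\sigma\Gamma_\phi=\Gamma_\phi$ by \eqref{eq:cocycle}. We call $\phi$ \emph{strict} if $D_\phi(x,s)<0$ for all $x\in\Gamma_\phi$ and $s\ne0$. By \eqref{eq:cocycle}, it is enough to check this for $1\le|s|\le b$.

\begin{lemma}\label{lem:strict}
The strict generators form an open subset of $C^\gamma$. If $\phi$ is strict, then $f_\phi$ has eventually periodic maxima.
\end{lemma}

\begin{proof}
Let $\phi_i\to\phi$, and suppose that $D_{\phi_i}(x^i,s_i)=0$ with $x^i\in\Gamma_{\phi_i}$ and $1\le|s_i|\le b$. Any limit point $(x,s)$ of $(x^i,s_i)$ satisfies $x\in\Gamma_\phi$ and $D_\phi(x,s)=0$. This proves openness.

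Now let $\phi$ be strict and $\Lambda:=\{x_0:x\in\Gamma_\phi\}$. Suppose that $\Lambda$ is infinite. Then it contains pairs of points $y_i$ and $y_i+b^{-m_i}s_i$ with $1\le|s_i|\le b$ and $m_i\to\infty$. By invariance, there are $x^i,\tilde x^i\in\Gamma_\phi$ that have these two points as their coordinates at time $-m_i$. Then $\tilde x^i_n=x^i_n+b^ns_i$ for $n\ge-m_i$. Passing to a limit, we find $x\in\Gamma_\phi$ and $s\ne0$ with $x+s\in\Gamma_\phi$. Thus $D_\phi(x,s)=-D_\phi(x+s,-s)\ge0$, which contradicts strictness.

So $\Lambda$ is finite. Since $b\Lambda=\Lambda$, multiplication by $b$ permutes $\Lambda$. Hence $\Lambda$ consists of periodic points, and $\Gamma_\phi$ is the set of all $x\in\So$ whose coordinates all lie in $\Lambda$.

Let $t$ be a local maximum point of $f_\phi$, and choose $x\in\So$ with $x_0=t$. By \eqref{eq:blowup}, every limit point of $(\sigma^Nx)_{N\ge0}$ lies in $\Gamma_\phi$. Hence $\dist(b^Nt,\Lambda)\to0$. For $y$ close to the finite invariant set $\Lambda$, we have $\dist(by,\Lambda)=b\dist(y,\Lambda)$. It follows that $b^Nt\in\Lambda$ for large $N$.

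Conversely, suppose that $b^nt\in\Lambda$ for some $n$, and let $x_0=t$. Every limit point of $(\sigma^Nx)_{N\ge0}$ has all its coordinates in $\Lambda$ and so belongs to $\Gamma_\phi$. By compactness, there is $c_0>0$ such that $D_\phi(y,s)\le-c_0$ for all $y\in\Gamma_\phi$ and $1\le|s|\le b$. Now \eqref{eq:blowup} gives
\[
f_\phi(t+b^{-N}s)-f_\phi(t)\le-(c_0+o(1))\alpha^N\qquad\text{uniformly in }1\le|s|\le b.
\]
Since $|b^{-N}s|^K\le\alpha^{N-1}$, this proves Definition~\ref{def:periodic}(ii) with $c=\alpha c_0$. In particular, $t$ is a local maximum point.
\end{proof}

To prove strictness, we apply Proposition~\ref{prop:unique} with $Q=\R$ and
\[
F_\phi(u,t):=D_\phi(x(u,0),t).
\]

\begin{lemma}\label{lem:ABC}
The function $F$ satisfies {\rm(A)}, {\rm(B)}, and {\rm(C)}, with $\theta=\gamma-K$.
\end{lemma}

\begin{proof}
If the first $m$ digits of $u$ and $u'$ agree, then so do the terms with $n\ge-m$ in the two series. This gives (A). The functionals $\phi\mapsto F_\phi(u,t)$ are continuous on $C^\gamma$ and vanish on constants. Moreover, every Lipschitz function is the limit in $C^\gamma$ of its Fej\'er means. In checking (B) and (C), we may therefore use Lipschitz test functions.

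For (B), it suffices by \eqref{eq:cocycle} to find a Lipschitz function $\phi$ with $D_\phi(x,s)\ne0$, for given $x\in\So$ and $s>0$. We use the positivity idea from the proof of \cite[Proposition~3.9]{SZ26b}. Let $I_n\subset\T$ be the arc that starts at $x_n$ and whose length is the fractional part of $b^ns$. Then $L:=\sum_{n\in\Z}\alpha^n|I_n|$ is finite because $\alpha b>1$. Choose $m<0$ with $b^ms<1$ and $\alpha^m>L$, and let $\phi'=\1_{I_m}-|I_m|$. Then
\[
D_\phi(x,s)=\sum_{n\in\Z}\alpha^n\big(|I_n\cap I_m|-|I_n||I_m|\big)\ge|I_m|(\alpha^m-L)>0.
\]

For (C), suppose that $(u,t_0,\dots,t_k)$ is not regular, where the $t_j$ are distinct, and put $x=x(u,0)$. Then there are $c_0,\dots,c_k$, not all zero, with $\sum_jc_j=0$ and
\begin{equation}\label{eq:relation}
\sum_{n\in\Z}\alpha^n\ell_n(\phi)=0\quad\text{for all Lipschitz }\phi,\qquad\text{where }\ell_n(\phi):=\sum_{j=0}^kc_j\phi(x_n+b^nt_j).
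\end{equation}
Choose $g\in C_c^1(\R)$ with $\sum_jc_jg(t_j)=1$, and put
\[
\phi_N(y):=\sum_{l\in\Z}g\big(b^N(y+l-x_{-N})\big).
\]
For large $N$, we have $\ell_{-N}(\phi_N)=1$. The function $\phi_N$ is bounded by $C$ and has Lipschitz constant at most $Cb^N$. Since $\sum_jc_j=0$, it follows that $|\ell_{i-N}(\phi_N)|\le C\min\{1,b^i\}$ for $i\in\Z$. As $\alpha<1<\alpha b$, there is an integer $L$, independent of $N$, such that $\sum_{|i|>L}\alpha^i|\ell_{i-N}(\phi_N)|<1$.

By \eqref{eq:relation}, for every large $N$ there is thus an $i$ with $0<|i|\le L$ and $\ell_{i-N}(\phi_N)\ne0$. In view of the support of $\phi_N$, this forces $\|x_{i-N}-x_{-N}\|\le Cb^{-N}$. For either sign of $i$, we obtain $\|(b^{|i|}-1)x_{-N}\|\le Cb^{-N}$. With $q:=\prod_{i=1}^L(b^i-1)$, we get $\|qx_{-N}\|\le Cb^{-N}$ for all large $N$. Equivalently,
\[
q\,r_N(u)\equiv z_N\pmod{b^N}\qquad\text{for some integer $z_N$ with }|z_N|\le C.
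\]
Some value $z$ occurs for infinitely many $N$, and then $q\,r_N(u)\equiv z\pmod{b^N}$ for all $N$. Since $q$ is coprime to $b$, the pair of integers $(q,z)$ determines $u$. Hence $u$ belongs to a fixed countable set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:cocycle}, $D_\phi(x(u,t),s)=F_\phi(u,t+s)-F_\phi(u,t)$. So $x(u,t)\in\Gamma_\phi$ if and only if $t$ is a maximizer of $F_\phi(u,\cdot)$. Proposition~\ref{prop:unique} therefore applies to the subshift $\pi^{-1}(\Gamma_\phi)$. Since $\pi$ is onto, it shows that $\phi$ is strict $\Pp$-a.s. Now apply Lemma~\ref{lem:strict}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prevalent}]
The strict generators form an open subset $\mathcal O$ of $\cX$. Let $e_1,e_2,\dots$ be a basis of $\cP$, and let $\xi_1,\xi_2,\dots$ be independent standard normal variables. Choose $a_n>0$ so small that
\begin{equation}\label{eq:probe}
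G:=\sum_{n=1}^\infty a_n\xi_ne_n
\end{equation}
converges in $\cX$ almost surely. For all $\phi_0\in\cX$ and $\eps>0$, the function $\phi_0+\eps G$ is a nondegenerate Gaussian generator. By the preceding proof, it belongs to $\mathcal O$ almost surely. Letting $\eps\to0$ along a sequence shows that $\mathcal O$ is dense. The law of $G$ is tight, and conditioning it on a compact set of positive mass shows that $\mathcal O$ is prevalent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rational} and Corollary~\ref{cor:modulus}}

Fix $\gamma\in(K,H)$. We will use two facts. First, summing the bounds for the terms of \eqref{eq:f} gives
\begin{equation}\label{eq:holder}
|f_\phi(t)-f_\phi(s)|\le C[\phi]_\gamma\|t-s\|^K .
\end{equation}
Second, $B$ has paths in $C^{\gamma'}$ for some $\gamma'>\gamma$. It is therefore a centered Gaussian element of a separable closed subspace of $C^\gamma$, and the support of its law is the closure of its Cameron--Martin space \cite{Bogachev}. By Lemma~\ref{lem:CM},
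\begin{equation}\label{eq:support}
\Pp\big([B-\phi]_\gamma<\eps\big)>0\qquad\text{for all Lipschitz $\phi$ and all }\eps>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By Lemma~\ref{lem:CM} and Theorem~\ref{thm:general}, $Y$ has eventually periodic maxima $\Pp$-a.s. In particular, all its global maximum points are rational. Lemma~\ref{lem:CM} also shows that $Y(t)-Y(s)$ has positive variance for $s\ne t$ in $\T$. So $\Pp$-a.s.\ $Y$ takes distinct values at distinct rational points of $\T$. Thus $t^*$ is unique and rational.

It remains to show that every rational $t_0\in\T$ is an atom. Let $A$ be the finite set $\{b^nt_0:n\ge0\}$, and put $\psi:=-\dist(\cdot,A)$. Then $f_\psi\le0=f_\psi(t_0)$. Choose $\delta\in(0,1/4)$ such that distinct points of $A$ are more than $2\delta$ apart. If $0<\|t-t_0\|\le\delta$, there is $n\ge0$ with $\delta/b<b^n\|t-t_0\|\le\delta$. The $n$-th term of the series alone gives
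\[
f_\psi(t)\le-\alpha^n\delta/b\le-c\|t-t_0\|^K,
\]
where $c>0$ does not depend on $t$. Now put $g:=-\|\cdot-t_0\|$ and $\phi:=\psi+g-\alpha g(b\,\cdot)$. Then $\phi$ is Lipschitz and $f_\phi=f_\psi+g$. After decreasing $c$, we have $f_\phi(t)-f_\phi(t_0)\le-c\|t-t_0\|^K$ for all $t\in\T$. By \eqref{eq:holder}, $t^*=t_0$ whenever $[B-\phi]_\gamma$ is small enough. This event has positive probability by \eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modulus}]
We know that $B$ is strict $\Pp$-a.s. Let $m$ be the minimum of $\max_{0\le r\le1}|D_B(x,\pm r)|$ over $x\in\So$ and both signs. If $m=0$, then $D_B(x,\cdot)$ vanishes on an interval for some $x$. Let $r_0$ be the midpoint of this interval. By \eqref{eq:cocycle}, any limit point $y$ of $\sigma^N(x+r_0)$ satisfies $D_B(y,\cdot)\equiv0$, which contradicts strictness. Thus $m>0$, and \eqref{eq:blowup} gives $Z_s\ge m$ for all $s\in[0,1]$. On the other hand, \eqref{eq:holder} and \eqref{eq:support} show that $\Pp(Z_s<\eps)>0$ for all $\eps>0$. So $Z_s$ is not constant.
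\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}\label{sec:density}

We now assume $H<K$, so that $\alpha b^H\le b^{-(K-H)}<1$. For $\gamma<H$, we then have $[Y]_\gamma\le C[B]_\gamma$, and $[B]_\gamma$ has moments of all orders. Let $A$ be a closed arc of $\T$ or all of $\T$. In this subsection, $t^*=t^*(Y)$ denotes the leftmost maximizer of $Y$ on $A$, and constants may depend on $A$. We use the functions $g_0$ and $g_{z,r}$ defined in the Appendix.

\subsubsection{Two a priori estimates}

The first lemma shows that the maximum is well separated. Its proof uses a Gaussian perturbation argument of the kind familiar from \cite{Chatterjee}.

\begin{lemma}\label{lem:isolation}
For $0<r\le1/2$ and $\eps>0$,
\[
\Pp\big(Y(s)\ge Y(t^*)-\eps\text{ for some $s\in A$ with }\|s-t^*\|\ge r\big)\le C\eps r^{-H}\log(e/r).
\]
In particular, the maximizer of $Y$ on $A$ is $\Pp$-a.s.\ unique.
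\end{lemma}

\begin{proof}
Let $z$ run through $(r/4)\Z\cap[0,1)$, and write $g_z=g_{z,r/4}$. There are at most $C/r$ such functions, and $\sum_zg_z\le C$. Put $t_z^*:=t^*(Y+2\eps g_z)$. Comparing the two maximization problems gives $g_z(t^*_z)\ge g_z(t^*)$.

On the event in the statement, there is a $z$ with $g_z(s)=1$ and $g_z(t^*)=0$. For this $z$,
\[
Y(t^*)+2\eps g_z(t_z^*)\ge Y(t_z^*)+2\eps g_z(t_z^*)\ge Y(s)+2\eps\ge Y(t^*)+\eps,
\]
so that $g_z(t^*_z)\ge1/2$. The probability in question is therefore at most $2\sum_z\E[g_z(t_z^*)-g_z(t^*)]$.

Adding a constant to $Y$ does not change $t^*$. By Lemma~\ref{lem:CM} and \eqref{eq:CM}, we get $\E[g_z(t^*_z)]\le\E[g_z(t^*)e^{2\eps\xi_z}]$, where $\xi_z$ is centered Gaussian with standard deviation at most $\varsigma:=Cr^{-H}$. With $\xi:=\max_z|\xi_z|$, our probability is thus at most $C\,\E[e^{2\eps\xi}-1]$. Put $l:=\log(e/r)$. By Jensen's inequality,
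\[
\E[e^{\xi/(\varsigma l)}]\le\big(\E[e^{\xi/\varsigma}]\big)^{1/l}\le(C/r)^{1/l}\le C.
\]
If $2\eps\varsigma l\le1$, convexity gives $e^{2\eps\xi}-1\le2\eps\varsigma l\,e^{\xi/(\varsigma l)}$, and the asserted bound follows. Otherwise the bound is trivial. Uniqueness follows by letting $\eps\to0$ and then $r\to0$.
\end{proof}

From now on, $A$ is an arc of length $|A|\in(0,1/2]$, which we identify with an interval of $\R$.

\begin{lemma}\label{lem:frostman}
There is $\eta\in(0,1]$ such that $\Pp(t^*\in I)\le C|I|^\eta$ for all intervals $I$.
\end{lemma}

\begin{proof}
We may assume that $|I|$ is small and positive and that $I$ contains a point $t\in A$. Let $n=\lfloor\frac12\log_2(1/|I|)\rfloor$ and $\rho_j=2^{-j}|A|$. For a suitable fixed choice of sign, all points $t\pm\rho_j$, $1\le j\le n$, lie in $A$. Put
\[
X_j:=\rho_j^{-H}\big(Y(t\pm\rho_j)-Y(t)\big).
\]
If $t^*\in I$, then $Y(t\pm\rho_j)\le Y(t^*)\le Y(t)+[Y]_{3H/4}|I|^{3H/4}$. Hence $X_j\le\zeta:=C[Y]_{3H/4}|I|^{H/4}$ for all $j$, and so $\sum_j|X_j|\le-\sum_jX_j+2n\zeta$. For every $a>0$, we obtain
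\begin{equation}\label{eq:three}
\Pp(t^*\in I)\le\Pp\Big(\sum_j|X_j|\le2an\Big)+\Pp\Big(-\sum_jX_j\ge an\Big)+\Pp(2\zeta\ge a).
\end{equation}

The function $g_{t\pm\rho_j,\rho_j/8}$ equals $1$ at $t\pm\rho_j$ and vanishes at $t$ and at $t\pm\rho_i$ for $i\ne j$. By Lemma~\ref{lem:CM} and \eqref{eq:condvar}, the conditional variance of $X_j$ given the other $X_i$ is bounded below by a positive constant. So $(X_1,\dots,X_n)$ has a density bounded by $C_1^n$, with $C_1$ independent of $I$. The first term in \eqref{eq:three} is thus at most $C_1^n(4an)^n/n!\le(4eC_1a)^n$. We fix $a$ so that this equals $2^{-n}$.

For the second term, we write
\[
\sum_jX_j=\sum_{m=0}^\infty(\alpha b^H)^m\sum_j(b^m\rho_j)^{-H}\big(B(b^mt\pm b^m\rho_j)-B(b^mt)\big).
\]
Since $\alpha b^H<1$, Lemma~\ref{lem:sum} gives $\Var(\sum_jX_j)\le Cn$. So the second term is at most $e^{-n/C}$. The third term is at most $C|I|^{H/4}$ by Markov's inequality.
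\end{proof}

\subsubsection{Translating the maximum}

The following proposition says that the law of $t^*$ is almost invariant under small translations.

\begin{proposition}\label{prop:translate}
There is $\delta>0$ such that, for all small $h>0$ and all $F:\R\to[0,1]$ with Lipschitz constant at most $1/h$,
\[
\big|\E[F(t^*)]-\E[F(t^*-h)]\big|\le Ch^\delta .
\]
\end{proposition}

\begin{proof}
Let $\tau'=(H+\tau)/2$, and choose $\beta\in(0,H/8)$ with $(1-\beta)\tau'\ge H+\beta$. With $\eta$ from Lemma~\ref{lem:frostman}, put
\[
\beta':=\frac{\beta\eta}4,\qquad\delta:=\frac{\beta'(K-H)}4,\qquad\gamma:=H-\delta.
\]
Define the integer $k$ by $b^k\le h^{-\beta'}<b^{k+1}$, and let $R:=h^\beta$ and $\rho:=4b^kR$.

\emph{Step 1: Good locations.} Call $z\in R\Z$ \emph{good} if $[z-4R,z+4R]\subset A$ and $\|qz\|>4\rho$ for all integers $1\le q\le b^k$. Call it \emph{bad} otherwise. A point of $A$ that is within $R$ of a bad $z$ is within $5\rho$ of an endpoint of $A$ or of a fraction with denominator at most $b^k$. By Lemma~\ref{lem:frostman},
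\begin{equation}\label{eq:bad}
\Pp(|t^*-z|\le R\text{ for some bad }z)\le Cb^{2k}\rho^\eta\le Ch^{\beta\eta-3\beta'}\le Ch^\delta .
\end{equation}
Let $\mathcal G$ be the event that, for all $s\in A$,
\begin{equation}\label{eq:G}
\begin{aligned}
Y(s)&<Y(t^*)-2h^{H/2}&&\text{if }|s-t^*|\ge R,\\
Y(s)&<Y(t^*)-2h^{H+2\delta}&&\text{if }|s-t^*|\ge h^{1+\delta}.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:isolation}, $\Pp(\mathcal G^c)\le C(h^{H/2-\beta H}+h^{2\delta-H\delta})\log(1/h)\le Ch^\delta$.

\emph{Step 2: A coupling for each good $z$.} Let $y_j$ be the fractional part of $b^jz$. Since $z$ is good, the intervals $[y_j-2\rho,y_j+2\rho]$, $0\le j<k$, are disjoint and contained in $(0,1)$. Put
\[
\psi(y):=y+\sum_{j=0}^{k-1}b^jh\,g_0\Big(\frac{y-y_j}\rho\Big).
\]
Then $|\psi(y)-y|\le b^kh$ and $|\psi'-1|\le Ch^{1-\beta}$. We regard the restriction of $\psi$ to $[0,1]$ as a map of $\T$. By construction,
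\begin{equation}\label{eq:commute}
\psi(b^jt)=b^j(t+h)\qquad\text{for }0\le j<k\text{ and }|t-z|\le3R.
\end{equation}
Lemma~\ref{lem:coupling} provides a copy $\tilde B$ of $B$ such that $\mathcal E:=\sup_y|\tilde B(\psi(y))-B(y)|$ has $L^p$-norm at most $C_ph^{H+\beta}$ for every $p<\infty$. Let $\tilde Y:=f_{\tilde B}$ and $\tilde t^*:=t^*(\tilde Y)$. For all $y$ and $s$,
\begin{equation}\label{eq:crude}
|\tilde B(y+s)-B(y)|\le\mathcal E+[\tilde B]_\gamma(|s|+b^kh)^\gamma .
\end{equation}
Taking $s=0$ gives
\[
\sup_t|\tilde Y(t)-Y(t)|\le C\big(\mathcal E+[\tilde B]_\gamma h^{3H/4}\big).
\]
Next let $|t-z|\le3R$. We use \eqref{eq:commute} for the terms with $j<k$ and \eqref{eq:crude} for the others. Since $\alpha b^\gamma\le b^{-(K-H)}$ and $b^{-(K-H)k}\le Ch^{4\delta}$, we obtain
\[
|\tilde Y(t+h)-Y(t)|\le C\mathcal E+[\tilde B]_\gamma\sum_{j\ge k}\alpha^j(2b^jh)^\gamma\le C\big(\mathcal E+[\tilde B]_\gamma h^{H+3\delta}\big).
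\]
Note that $\beta\ge3\delta$. By Markov's inequality with a high moment, there is an event $\mathcal G_z$ with $\Pp(\mathcal G_z^c)\le Ch$, uniformly in $z$, on which
\begin{equation}\label{eq:Gz}
\sup_t|\tilde Y(t)-Y(t)|\le h^{H/2},\qquad\sup_{|t-z|\le3R}|\tilde Y(t+h)-Y(t)|\le h^{H+2\delta}.
\end{equation}

\emph{Step 3: The maximum moves by $h$.} Suppose that $\mathcal G$ and $\mathcal G_z$ occur and that $|t^*-z|\le R$. The first bound in \eqref{eq:Gz} gives $Y(\tilde t^*)\ge Y(t^*)-2h^{H/2}$. Hence $|\tilde t^*-t^*|<R$ by \eqref{eq:G}. So $\tilde t^*-h$ and $t^*+h$ lie in $[z-3R,z+3R]\subset A$. The second bound in \eqref{eq:Gz} now gives
\[
Y(\tilde t^*-h)\ge\tilde Y(\tilde t^*)-h^{H+2\delta}\ge\tilde Y(t^*+h)-h^{H+2\delta}\ge Y(t^*)-2h^{H+2\delta}.
\]
By \eqref{eq:G}, we conclude that $|\tilde t^*-h-t^*|<h^{1+\delta}$.

\emph{Step 4: Summation.} Put $F_z(t):=F(t)\,(1-|t-z|/R)_+$. These functions are nonnegative, have Lipschitz constant at most $2/h$, and satisfy $\sum_{z\in R\Z}F_z=F$. Since $\tilde t^*$ and $t^*$ have the same law, Step~3 shows that, for good $z$,
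\[
\E[F_z(t^*)\1_{\mathcal G}]\le\E[F_z(t^*-h)]+2h^\delta\,\Pp(|t^*-z|\le R)+Ch.
\]
There are at most $C/R$ good points. Summing over them and using Step~1 gives $\E[F(t^*)]\le\E[F(t^*-h)]+Ch^\delta$. The reverse inequality follows by applying this to $1-F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $p_h$ be the density of $t^*+hU$, where $U$ is uniform on $[0,1]$ and independent of $Y$. Then $p_{2h}=\frac12(p_h+p_h(\cdot-h))$. For a Borel set $S$, the function $F(t):=h^{-1}|S\cap[t+h,t+2h]|$ satisfies the assumptions of Proposition~\ref{prop:translate}, and
\[
\int_S\big(p_h(y-h)-p_h(y)\big)\,\dd y=\E[F(t^*)]-\E[F(t^*-h)].
\]
Hence $\|p_{2h}-p_h\|_{L^1}\le Ch^\delta$. The sequence $(p_{2^{-n}})$ therefore converges in $L^1$, and its limit is a density of $t^*$.

We have shown that, for each arc $A$ of length at most $1/2$, the maximizer of $Y$ on $A$ is $\Pp$-a.s.\ unique and lies outside the null set $N$. Every local maximum point is a maximizer on such an arc with rational endpoints. This proves the first assertion. The second one follows from Borel's normal number theorem. The last one follows from the first and from Lemma~\ref{lem:isolation} with $A=\T$.
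\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}

For $x\in\So$, put $S_\phi(x):=\sum_{m\ge1}\lambda^{m-1}\phi(x_{-m})$, and write $S_\phi(u,t):=S_\phi(x(u,t))$. By \eqref{eq:w}, $w_\phi(t)=\max_{u\in\cU}S_\phi(u,t)$. The map $x\mapsto(x_0,S_\phi(x))$ intertwines $\sigma$ with $\Phi$. If $y\in\So$ is periodic under $\sigma$, then the curve $s\mapsto(y_0+s,S_\phi(y+s))$ is the unstable manifold of the periodic point $(y_0,S_\phi(y))$ of $\Phi$.

We now apply Proposition~\ref{prop:unique} with past and future exchanged. Let $Q=\cU$, $\gamma=1/2$, and
\[
F_\phi(p,u):=S_\phi(u,\iota(p)).
\]

\begin{lemma}\label{lem:ABC2}
The function $F$ satisfies {\rm(A)}, {\rm(B)}, and {\rm(C)}, with $\theta=\gamma$.
\end{lemma}

\begin{proof}
Condition (A) is immediate. The functional $\phi\mapsto S_\phi(x)$ is integration against $\nu_x:=\sum_{m\ge1}\lambda^{m-1}\delta_{x_{-m}}$. All these measures have the same mass. So a linear combination of their differences vanishes on $\cP$ only if it is the zero measure.

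For (B), let $x\ne x'$ with $x_0=x_0'$, and let $m\ge1$ be minimal with $x_{-m}\ne x'_{-m}$. These two points have the same image, so at most one of them is periodic. Say that $y=x_{-m}$ is not periodic. Then $y$ occurs exactly once in the backward orbit $x$. It occurs at most once in $x'$, and not at time $-m$. Since $\lambda\ne1$, we get $\nu_x(\{y\})\ne\nu_{x'}(\{y\})$.

For (C), suppose that $t=\iota(p)$ is not periodic; this excludes only countably many $p$. Let $x^0,\dots,x^k$ be distinct backward orbits of $t$. Choose $m\ge1$ such that the points $x^j_{-m}$ are distinct. None of them can occur in a backward orbit of $t$ at a time other than $-m$, since $t$ would then be periodic. Thus $x^j_{-m}$ is an atom of $\nu_{x^j}$ and of no other $\nu_{x^i}$. So these measures are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $\phi$ be a nondegenerate Gaussian generator with paths in $C^1(\T)$. We show that $\Pp$-a.s.\ the conclusion of the theorem holds on a $C^1$-neighborhood of $\phi$. Applying this to $\phi_0+\eps G$, with $G$ as in \eqref{eq:probe}, then finishes the proof in the same way as for Corollary~\ref{cor:prevalent}.

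\emph{Step 1: A finite invariant set.} The set
\[
O_\phi:=\{x\in\So:S_\phi(x)=w_\phi(x_0)\}
\]
is compact. Since $S_\phi(x)=\phi(x_{-1})+\lambda S_\phi(\sigma^{-1}x)$, we have $\sigma^{-1}O_\phi\subset O_\phi$. The sets $\sigma^{-n}O_\phi$ therefore decrease to a compact set $\Gamma=\sigma\Gamma$. For $\omega\in\pi^{-1}(\Gamma)$, the sequence $\omega^-$ is a maximizer of $F_\phi(\omega^+,\cdot)$. By Proposition~\ref{prop:unique}, $\Pp$-a.s.\ every $x\in\Gamma$ is thus determined by $x_0$.

Consequently, multiplication by $b$ is a homeomorphism of the compact set $\Lambda:=\{x_0:x\in\Gamma\}$. Its inverse is uniformly continuous. So there is $\delta>0$ such that any two points of $\Lambda$ at distance $d\le\delta$ have preimages in $\Lambda$ at distance less than $1/(2b)$, and hence at distance exactly $d/b$. Cover $\Lambda$ by $L$ sets of diameter at most $\delta$. Applying the inverse $n$ times, we cover $\Lambda$ by $L$ sets of diameter at most $b^{-n}\delta$. Thus $\Lambda$ is finite and consists of periodic points.

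\emph{Step 2: Finitely many curves.} Choose $q\ge1$ coprime to $b$ with $q\Lambda=\{0\}$. Since $\sigma^{-n}O_\phi$ decreases to $\Gamma$, there is $N$ such that
\begin{equation}\label{eq:trap}
\|qx_{-N}\|<\frac1{2b}\qquad\text{for all }x\in O_\phi.
\end{equation}
If $\phi_i\to\phi$ uniformly and $x^i\in O_{\phi_i}$ converges to $x$, then $x\in O_\phi$. So \eqref{eq:trap} holds, with the same $q$ and $N$, for all $\psi$ in a neighborhood of $\phi$.

Let $\psi$ be such a function and $x\in O_\psi$. As $\sigma^{-1}O_\psi\subset O_\psi$, for each $n\ge N$ the point $qx_{-n}$ has a representative $e_n\in\R$ with $|e_n|<1/(2b)$. Since $be_{n+1}\equiv e_n\bmod1$, we must have $be_{n+1}=e_n$. Thus $e_n=b^{-n}e$ for some $e$ with $|e|\le b^N$. The point $y:=x+(-e/q)$ then satisfies $qy_n=0$ for all $n\in\Z$. There are only $q$ such points in $\So$, and they are periodic under $\sigma$.

If $x=x(u,t)$ with $t\in[0,1]$, we obtain $x(u,0)=y+s$, where $|s|\le b^N+1$ and $y_0+s=0$ in $\T$. This leaves finitely many possibilities for $(y,s)$, and hence for $u$. So there is a finite set $\cU_{q,N}\subset\cU$, depending only on $q$ and $N$, such that
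\begin{equation}\label{eq:finite}
w_\psi(t)=\max_{u\in\cU_{q,N}}S_\psi(u,t),\qquad0\le t\le1,
\end{equation}
and each graph of $S_\psi(u,\cdot)$ in \eqref{eq:finite} lies in the unstable manifold of a periodic point.

\emph{Step 3: Finitely many crossings.} Fix $u\ne u'$. The Gaussian process $\Delta(t):=S_\phi(u,t)-S_\phi(u',t)$ has $C^1$ paths on $[0,1]$. Its variance is continuous, and it is positive by (B). So the densities of $\Delta(t)$ are uniformly bounded. By Bulinskaya's lemma \cite[Proposition~1.20]{AzaisWschebor}, these two properties imply that $\Pp$-a.s.\ $\Delta$ and $\Delta'$ have no common zero in $[0,1]$.

Almost surely, this holds for all pairs in the countable set $\bigcup_{q,N}\cU_{q,N}$. For the finitely many pairs in $\cU_{q,N}$, it persists under $C^1$-small changes of $\phi$. For $\psi$ in a $C^1$-neighborhood of $\phi$, any two of the graphs in \eqref{eq:finite} therefore meet at only finitely many points. Between consecutive meeting points, $w_\psi$ coincides with one of the functions $S_\psi(u,\cdot)$.
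\end{proof}

\appendix
\section{Appendix}

We recall some standard facts from \cite{Bogachev}. The Cameron--Martin space of a centered Gaussian process $X$ consists of the functions $g(t)=\E[\hat gX(t)]$, where $\hat g$ ranges over the closed linear span of $X$ in $L^2$. Its norm is $\|g\|_X:=\|\hat g\|_{L^2}$. For bounded measurable $\Psi$, the Cameron--Martin formula states that
\begin{equation}\label{eq:CM}
\E[\Psi(X+g)]=\E\big[\Psi(X)e^{\hat g-\|g\|_X^2/2}\big].
\end{equation}
If $\ell,\ell_1,\dots,\ell_n$ are linear combinations of point evaluations and $\ell_i(g)=0$ for all $i$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:condvar}
\Var\big(\ell(X)\mid\ell_1(X),\dots,\ell_n(X)\big)\ge\ell(g)^2/\|g\|_X^2 .
\end{equation}
A continuous linear image of $X$ has the image of $g$ in its Cameron--Martin space, with norm at most $\|g\|_X$.

Fix $g_0\in C_c^\infty(\R)$ with $\1_{[-1,1]}\le g_0\le\1_{[-2,2]}$. For $z\in\R$ and $0<r\le1/8$, put
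\[
g_{z,r}(t):=\sum_{l\in\Z}g_0\Big(\frac{t+l-z}r\Big).
\]

\begin{lemma}\label{lem:CM}
For $g\in C^\infty(\T)$, the function $g-g(0)$ belongs to the Cameron--Martin spaces of $B$ and of $Y$. Moreover, $\|g_{z,r}-g_{z,r}(0)\|_Y\le Cr^{-H}$.
\end{lemma}

\begin{proof}
Let $\tilde g\in C_c^\infty(\R)$ agree with $g$ on $[0,1]$. By the spectral representation of two-sided fractional Brownian motion, $\tilde g-\tilde g(0)$ lies in the Cameron--Martin space of $W_H$. Its squared norm is a constant multiple of $\int|\mathcal F\tilde g(\xi)|^2|\xi|^{2H+1}\,\dd\xi$, where $\mathcal F$ is the Fourier transform. Since $\tilde g(1)=\tilde g(0)$, the linear map that sends $W_H$ to $B$ sends $\tilde g-\tilde g(0)$ to $g-g(0)$. This proves the assertion for $B$.

For $g=g_{z,r}$, we take for $\tilde g$ the sum of the at most two terms whose supports meet $[0,1]$. Scaling then gives $\|g_{z,r}-g_{z,r}(0)\|_B\le Cr^{-H}$. The assertions for $Y=f_B$ follow from the identities
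\[
f_{g-\alpha g(b\,\cdot)}=g,\qquad g_{z,r}(bt)=\sum_{i=0}^{b-1}g_{(z+i)/b,\,r/b}(t).\qedhere
\]
\end{proof}

The next lemma rests on the two-scale covariance bound in \cite[Lemma~A.4]{SZ26b}. With $\vartheta:=H\wedge(1-H)$, that bound says that the increments of $W_H$ over two subintervals of $[0,1]$ of lengths $\ell\le L$ have covariance at most $CL^{H-\vartheta}\ell^{H+\vartheta}$ in absolute value.

\begin{lemma}\label{lem:sum}
Let $\rho_j=2^{-j}\rho$. Uniformly in $\rho>0$ and $y\in\T$, and for either choice of sign,
\[
\Big\|\sum_{j=1}^n\rho_j^{-H}\big(B(y\pm\rho_j)-B(y)\big)\Big\|_{L^2}\le C\sqrt n.
\]
\end{lemma}

\begin{proof}
The terms with $\rho_j\ge1$ contribute at most $C$. If $\rho_j<1$, the arc between $y$ and $y\pm\rho_j$ consists of at most two subintervals of $[0,1]$, each of length at most $\rho_j$. The parts of the corresponding increments that involve $\kappa$ contribute at most $C\sum_{\rho_j<1}\rho_j^{\tau-H}\le C$. By the quoted bound, the remaining parts of the $i$-th and $j$-th terms have covariance at most $C2^{-\vartheta|i-j|}$ in absolute value. Summing over $i$ and $j$ gives the result.
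\end{proof}

For the last lemma, we may assume that $W_H$ is given by the Mandelbrot--Van Ness representation \cite{MandelbrotVanNess},
\[
W_H(y)=\int_\R\big(\chi(y-v)-\chi(-v)\big)\,\dd W(v),\qquad\chi(v):=c_Hv^{H-1/2}\1_{\{v>0\}},
\]
where $W$ is a two-sided Brownian motion.

\begin{lemma}\label{lem:coupling}
Let $0<\tau'<\tau$ and $0<\eps\le1/2$. Let $\psi\in C^1(\R)$ satisfy $|\psi'-1|\le\eps$ and $\psi(y)=y$ for $y\notin(0,1)$. Then there is a process $\tilde B$ with the same law as $B$ such that, for all $p<\infty$,
\[
\Big\|\sup_{0\le y\le1}|\tilde B(\psi(y))-B(y)|\Big\|_{L^p}\le C_p\eps^{\tau'},
\]
where $C_p$ does not depend on $\psi$ or $\eps$.
\end{lemma}

\begin{proof}
The map $g\mapsto(g\circ\psi)\sqrt{\psi'}$ is an isometry of $L^2(\R)$. Therefore
\[
\tilde W_H(y):=\int_\R\big(\chi(y-\psi(v))-\chi(-\psi(v))\big)\sqrt{\psi'(v)}\,\dd W(v)
\]
is a fractional Brownian motion. Let $\tilde B$ be its periodic bridge. For $y\in[0,1]$, the variable $E(y):=\tilde W_H(\psi(y))-W_H(y)$ is the Wiener integral of
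\[
v\longmapsto\chi(\psi(y)-\psi(v))\sqrt{\psi'(v)}-\chi(y-v).
\]
This kernel vanishes for $v\ge1$. For $|v|\le1$, it is bounded by $C\eps\chi(y-v)$, because the difference quotients of $\psi$ lie in $[1-\eps,1+\eps]$. For $v<-1$, it is bounded by $C\eps|v|^{H-3/2}$. Hence $\|E(y)\|_{L^2}\le C\eps$.

The maximum of $|E|$ over a grid of mesh $\eps^{2/H}$ thus has $L^p$-norm at most $C_p\eps\sqrt{\log(1/\eps)}$. Between grid points, $E$ varies by at most $C\eps$ times the sum of the H\"older seminorms of order $H/2$ of $W_H$ and $\tilde W_H$ on $[0,1]$. So $\sup_y|E(y)|$ obeys the same $L^p$-bound. Finally,
\[
\tilde B(\psi(y))-B(y)=E(y)-\kappa(\psi(y))E(1)-\big(\kappa(\psi(y))-\kappa(y)\big)W_H(1),
\]
and $|\kappa(\psi(y))-\kappa(y)|\le C\eps^\tau$. Since $\tau'<\tau\le1$, the assertion follows.
\end{proof}

\begingroup
\raggedright
\begin{thebibliography}{99}

\bibitem{AzaisWschebor} J.-M. Aza\"is and M. Wschebor. \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

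\bibitem{BKRU} R. Bam\'on, J. Kiwi, J. Rivera-Letelier, and R. Urz\'ua. On the topology of solenoidal attractors of the cylinder. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 23:209--236, 2006.

\bibitem{Bogachev} V. I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{Chatterjee} S. Chatterjee. \emph{Superconcentration and Related Topics}. Springer, 2014.

\bibitem{Contreras} G. Contreras. Ground states are generically a periodic orbit. \emph{Invent. Math.}, 205:383--412, 2016.

\bibitem{DebusscheRomito} A. Debussche and M. Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields}, 158:575--596, 2014.

\bibitem{GSZ} R. Gao, W. Shen, and R. Zhang. Typicality of periodic optimization over an expanding circle map. arXiv:2501.10949, 2025.

\bibitem{HanSchied} X. Han and A. Schied. Step roots of Littlewood polynomials and the extrema of functions in the Takagi class. \emph{Math. Proc. Cambridge Philos. Soc.}, 173:591--618, 2022.

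\bibitem{HKL} Z. Hao, I. Koval, and Z. Li. Prevalence of the periodicity of maximizing measures. arXiv:2611.34744, 2026.

\bibitem{HuntOtt} B. R. Hunt and E. Ott. Optimal periodic orbits of chaotic systems. \emph{Phys. Rev. Lett.}, 76:2254--2257, 1996.

\bibitem{HSY} B. R. Hunt, T. Sauer, and J. A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.}, 27:217--238, 1992.

\bibitem{Kahane} J.-P. Kahane. Sur l'exemple, donn\'e par M. de Rham, d'une fonction continue sans d\'eriv\'ee. \emph{Enseign. Math.}, 5:53--57, 1959.

\bibitem{LPTX} J. Li, W. Pan, Y. Tong, and D. Xu. Dimensions of surface repellers and attractors of non-linear planar IFSs. arXiv:2608.30744, 2026.

\bibitem{LopesOliveira} A. O. Lopes and E. R. Oliveira. On the thin boundary of the fat attractor. In \emph{Modeling, Dynamics, Optimization and Bioeconomics III}. Springer, 2018.

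\bibitem{MandelbrotVanNess} B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.}, 10:422--437, 1968.

\bibitem{NPR} A. Nogueira, B. Pires, and R. A. Rosales. Topological dynamics of piecewise $\lambda$-affine maps. \emph{Ergodic Theory Dynam. Systems}, 38:1876--1893, 2018.

\bibitem{RenShen} H. Ren and W. Shen. A dichotomy for the Weierstrass-type functions. \emph{Invent. Math.}, 226:1057--1100, 2021.

\bibitem{SamorodnitskyShen} G. Samorodnitsky and Y. Shen. Is the location of the supremum of a stationary process nearly uniformly distributed? \emph{Ann. Probab.}, 41:3494--3517, 2013.

\bibitem{SZ24} A. Schied and Z. Zhang. Weierstrass bridges. \emph{Trans. Amer. Math. Soc.}, 377:2947--2989, 2024.

\bibitem{SZ26a} A. Schied and Z. Zhang. Sample path properties of the fractional Wiener--Weierstrass bridge. arXiv:2411.05204.

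\bibitem{SZ26b} A. Schied and Z. Zhang. Variation and Hausdorff dimension of fractional Wiener--Weierstrass bridges. arXiv:2606.11994, 2026.

\bibitem{Tsujii} M. Tsujii. Fat solenoidal attractors. \emph{Nonlinearity}, 14:1011--1027, 2001.

\bibitem{Walters} P. Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.

\end{thebibliography}
\endgroup

\end{document}
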